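\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\mathchardef\mhyphen="2D

\newcommand{\ACA}{\ensuremath{\mathbf{ACA_0}}}
\newcommand{\ATR}{\ensuremath{\mathbf{ATR_0}}}
\newcommand{\Pioo}{\ensuremath{\mathbf{\Pi^1_1\mhyphen CA_0}}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Ltwo}{\mathcal{L}^2}
\newcommand{\LU}{\mathcal{L}^{\mathfrak{U}}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Ultrafilters and Cohesive Sets in Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Towsner's theorem that adding a non-principal ultrafilter to \ACA{}, \ATR{}, or \Pioo{} is conservative for all sentences of second-order arithmetic. A single substitution takes the place of the forcing relation.
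\end{abstract}

\maketitle

\section{Introduction}
Many combinatorial arguments use a non-principal ultrafilter $\U$ on $\mathbb{N}$, an object which second-order arithmetic cannot name. It can, however, name a substitute. Write $B\subseteq^* S$ when $B\setminus S$ is finite. An infinite set $B$ is \emph{cohesive} for a family of sets if each $S$ in the family satisfies one of the following:
\begin{itemize}
  \item $B\subseteq^* S$,
  \item $B\cap S$ is finite.
\end{itemize}
If such a $B$ belongs to $\U$ then, for $S$ in the family, the statement $S\in\U$ is equivalent to the arithmetic statement $B\subseteq^* S$.

Towsner \cite[Theorems 3.13 and 3.17]{towsner} proved that a predicate for a non-principal ultrafilter can be added conservatively to \ACA{}, \ATR{}, and \Pioo{}, with the predicate allowed in the set existence schemes. He defines a forcing relation for all formulas, with countable filters as conditions, shows that it respects classical logic and agrees with truth on the old language, and then shows that each axiom is forced. Montalb\'an and Shore \cite{ms} extended the theorem, again by forcing, to Ramsey ultrafilters and, in the presence of the iterated Hindman theorem, to idempotent ones. For \ACA{} there are other approaches: generic ultrafilters on countable models go back to Kirby \cite{kirby} and Enayat \cite{enayat}, and Kreuzer \cite{kreuzer} obtains $\Pi^1_2$ conservation in higher types by substituting a partial ultrafilter into a normalized proof.

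In this paper we derive all three cases of Towsner's theorem from the observation in the first paragraph. We expand a countable model by an ultrafilter, and verify each axiom by replacing $S\in\U$ with $B\subseteq^* S$ for suitable $B\in\U$. The replacement changes only atomic formulas, so its correctness is immediate. No forcing relation is defined, and there is no truth lemma or induction on derivations. The sets $B$ come from the usual greedy construction of a cohesive set. We run it once for \ACA{}, iterate it for \ATR{}, and run it with one $\Sigma^1_1$ oracle for \Pioo{}; the last case needs no choice scheme or $\beta$-model. The only results we quote are the completeness theorem and Kleene's normal form.

The ingredients have precedents. Our ultrafilter is the generic one of \cite{kirby,enayat}, and the case of \ACA{} is essentially contained in that work. Building the approximation to $\U$ alongside a transfinite hierarchy is Towsner's idea, and almost decreasing transfinite sequences were used in place of an ultrafilter in \ATR{} by Avigad \cite{avigad}, following Solovay \cite{solovay}. The way witnesses are fixed in Lemma \ref{analytic} is familiar from the basis theorems of Kleene and Gandy (compare \cite[\S VII.2]{simpson}). Our contribution is the reduction of the whole theorem to these elementary steps.\footnote{Specific comparisons and numbered references are to the arXiv version of \cite{towsner}. We have not been able to consult the full text of \cite{ms}, and claim no priority over it for individual steps.}

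\section{Theories with an Ultrafilter}
We use the setting of \cite{towsner}, and refer to \cite{simpson} for background. The language $\Ltwo$ of second-order arithmetic is taken to have a set term $S_t$ for each set term $S$ and number term $t$, denoting the \emph{section} $\{k\mid (t,k)\in S\}$. The language $\LU$ adds an atomic formula $S\in\U$ for each set term $S$. In either language, a formula is \emph{arithmetic} if it has no set quantifiers. It is $\Sigma^1_1$ (respectively $\Pi^1_1$) if it consists of existential (respectively universal) set quantifiers followed by an arithmetic formula.

\begin{definition}
The axioms $\exists\U$ say that the members of $\U$ are infinite, that $\U$ is closed under supersets and binary intersections, and that $\U$ contains each set or its complement.

The theory $\ACA+\exists\U$ consists of \ACA{}, the axioms $\exists\U$, and comprehension for arithmetic formulas of $\LU$.

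The theory $\ATR+\exists\U$ adds, for each arithmetic formula $\theta$ of $\LU$, the statement that for every well-order $\prec$ there is a $Y$ with
\[Y_a=\{n\mid\theta(n,Y^a,\vec X)\}\]
for all $a$ in the field of $\prec$. Here $Y^a=\{(b,n)\in Y\mid b\prec a\}$.

The theory $\Pioo+\exists\U$ instead adds comprehension for $\Pi^1_1$ formulas of $\LU$.
\end{definition}

All schemes allow set and number parameters; we usually suppress the latter. Induction is the usual single axiom for sets. When we work in a theory or a model, which need not be an $\omega$-model, ``finite'' means bounded, and a sequence of sets is coded by a single set. Recall that \ACA{} proves arithmetic induction and allows a sequence of \emph{numbers} to be defined by a recursion with an arithmetic step.

We use Kleene's normal form in the following version, identifying sets with their characteristic functions.

\begin{theorem}[{\cite[Lemma V.1.4]{simpson}}]\label{kleene}
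Let $P(n,C)$ be a $\Sigma^1_1$ formula of $\Ltwo$, possibly with parameters. \ACA{} proves that there is a sequence of trees $K_n$, whose nodes are pairs $(\sigma,\tau)\in 2^{<\mathbb{N}}\times\mathbb{N}^{<\mathbb{N}}$ with $|\sigma|=|\tau|$, such that for all $n$ and $C$,
\[P(n,C)\leftrightarrow\exists f\,\big((C,f)\text{ is a path through }K_n\big).\]
\end{theorem}

\section{Substitution}
\begin{definition}
For a tuple of sets $\vec X$, let $\Sec(\vec X)$ be a sequence listing, in a fixed primitive recursive way, all iterated sections $(\cdots(X_{i_1})\cdots)_{i_k}$ with $X$ in $\vec X$ and $k\geq 0$. We say $B$ \emph{decides} $\vec X$ if $B$ is cohesive for $\Sec(\vec X)$.

For an arithmetic formula $\phi$ of $\LU$, let $\phi^B$ be the result of replacing each atomic formula $S\in\U$ by $B\subseteq^* S$.
\end{definition}

Both ``$B$ decides $\vec X$'' and $\phi^B$ are arithmetic formulas of $\Ltwo$. We begin with the standard construction of a cohesive set, keeping track of its uniformity.

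\begin{lemma}\label{greedy}
There is an operation $\Gamma$, defined by an arithmetic formula of $\Ltwo$, for which \ACA{} proves the following. If $A$ is infinite and $R$ is a sequence of sets, then:
\begin{enumerate}
  \item $\Gamma(A,R)$ is an infinite subset of $A$ which is cohesive for $R$,
  \item If the $R_n$ are infinite subsets of $A$, any two of which are comparable under $\subseteq^*$, then $\Gamma(A,R)\subseteq^* R_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A(0)=A$. If $A(n)\cap R_n$ is infinite, \emph{accept} $n$ and let $A(n+1)=A(n)\cap R_n$; otherwise let $A(n+1)=A(n)$. Since $A(n)$ is determined by the finite set of accepted $i<n$, this is a recursion on numbers, and $k\in A(n)$ is arithmetic in $A,R$. Each $A(n)$ is infinite. Let $b_n$ be its least element above $n$, and let $\Gamma(A,R)$ be $B=\{b_n\mid n\in\mathbb{N}\}$.

We have $b_s\in A(n)$ for $s\geq n$, so $B\subseteq^* A(n)$ for every $n$. Hence $B\subseteq^* R_n$ if $n$ is accepted, and $B\cap R_n$ is finite if it is not. In case (2), $A(n)\cap R_n$ contains $R_0\cap\cdots\cap R_n$, which almost contains a $\subseteq^*$-least one of $R_0,\ldots,R_n$. So every $n$ is accepted.
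\end{proof}

For the rest of the section, fix a countable model $M$ of \ACA{}. All sets are taken from $M$.

\begin{definition}\label{generic}
A class of infinite sets is \emph{dense} if every infinite set has a subset in the class. Working outside $M$, list as $\mathcal{D}_0,\mathcal{D}_1,\ldots$ the dense classes which are definable in $M$ by formulas of $\Ltwo$ with parameters. Choose $G_0\supseteq G_1\supseteq\cdots$ with $G_k\in\mathcal{D}_k$, and let
\[\U=\{S\in M\mid G_k\subseteq^* S\text{ for some }k\}.\]
\end{definition}

Thus $\U$ meets every definable dense class and is closed upward under $\subseteq^*$. Formulas of $\LU$ are now evaluated in $(M,\U)$.

\begin{lemma}\label{subst}
\mbox{}
\begin{enumerate}
  \item Every tuple $\vec X$ is decided by some $B\in\U$, and the axioms $\exists\U$ hold.
  \item If $B\in\U$ decides $\vec X$, and $\phi$ is arithmetic with set parameters among $\vec X$, then $\phi\leftrightarrow\phi^B$ holds for all values of the number variables.
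\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets deciding $\vec X$ form a definable class, which is dense because it contains $\Gamma(A,\Sec(\vec X))$ for every infinite $A$. So it meets $\U$. In particular, each set or its complement almost contains a member of $\U$, and so belongs to $\U$. The other axioms hold because the $G_k$ are infinite and decreasing.

(2) Any value $S$ of a set term in $\phi$ is listed in $\Sec(\vec X)$. If $B\subseteq^* S$ then $S\in\U$. Otherwise $B\cap S$ is finite, so $S\notin\U$. Thus each replaced atomic formula is equivalent to its replacement, for all values of the number variables.
\end{proof}

\begin{lemma}\label{aca}
$(M,\U)$ satisfies $\ACA+\exists\U$.
\end{lemma}
\begin{proof}
Given an arithmetic $\phi(n,\vec X)$, take $B\in\U$ deciding $\vec X$. Then $\{n\mid\phi\}=\{n\mid\phi^B\}$, which exists by arithmetic comprehension in $M$.
\end{proof}

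In a transfinite recursion the parameter $Y^a$ changes from stage to stage, so we shrink $B$ as we go.

\begin{lemma}\label{atr}
If $M$ satisfies \ATR{} then $(M,\U)$ satisfies $\ATR+\exists\U$.
\end{lemma}
\begin{proof}
Fix a well-order $\prec$ of $M$ and an arithmetic formula $\theta(n,Z,\vec X)$ of $\LU$. Call an infinite set $B$ \emph{good} if there are a set $Y$ and a sequence $C$ such that, for every $a$ in the field of $\prec$,
\[B\subseteq^* C_a,\qquad C_a\text{ decides }(Y^a,\vec X),\qquad Y_a=\{n\mid\theta^{C_a}(n,Y^a,\vec X)\}.\]
If $B\in\U$ is good then every $C_a$ belongs to $\U$, so by Lemma \ref{subst}, $Y_a=\{n\mid\theta(n,Y^a,\vec X)\}$ as required. Goodness is definable in $\Ltwo$, so it suffices to show that the good sets are dense.

Let $A$ be infinite. In $M$, define the pairs $(C_a,Y_a)$ by recursion along $\prec$:
\[C_a=\Gamma\big(\Gamma(A,(C_b)_{b\prec a}),\,\Sec(Y^a,\vec X)\big),\qquad Y_a=\{n\mid\theta^{C_a}(n,Y^a,\vec X)\}.\]
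Here the missing entries of the sequence $(C_b)_{b\prec a}$ are filled with $A$. The step is arithmetic and does not mention $\U$, so \ATR{} provides $C$ and $Y$.

We claim that $C_a$ is an infinite subset of $A$, decides $(Y^a,\vec X)$, and is almost contained in $C_b$ for all $b\prec a$. This is arithmetic in the sets just constructed, so we may use induction along $\prec$. If it holds below $a$ then, by Lemma \ref{greedy}, $\Gamma(A,(C_b)_{b\prec a})$ is an infinite subset of $A$ almost contained in every $C_b$ with $b\prec a$. Lemma \ref{greedy}(1) now gives the claim at $a$.

Finally, Lemma \ref{greedy}(2), applied to all the $C_a$, gives an infinite $B\subseteq A$ almost contained in each of them. This $B$ is good.
\end{proof}

For \Pioo{} we need a version of Lemma \ref{greedy}(1) in which the set $R_n$ is replaced by a $\Sigma^1_1$ class of candidates. We again accept $n$ whenever possible, but now we choose its candidate a finite piece at a time, so that the recursion is still on numbers.

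\begin{lemma}\label{analytic}
Let $P(n,C)$ be a $\Sigma^1_1$ formula of $\Ltwo$, possibly with parameters. \Pioo{} proves that for every infinite $A$ there are an infinite $B\subseteq A$ and a set $I$ such that:
\begin{enumerate}
  \item If $n\in I$ then $B\subseteq^* C$ for some $C$ with $P(n,C)$,
  \item If $n\notin I$ then $B\cap C$ is finite for every $C$ with $P(n,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the trees $K_n$ of Theorem \ref{kleene}. A finite function $p$, whose values are pairs of finite sequences of equal length, is \emph{viable} if there is a sequence $(C_n,f_n)_{n\in\dom p}$ such that each $(C_n,f_n)$ is a path through $K_n$ extending $p(n)$, and
\[A\cap\bigcap_{n\in\dom p}C_n\quad\text{is infinite.}\]
This is a $\Sigma^1_1$ property of the number coding $p$, so the set $V$ of viable functions exists. The rest of the construction is arithmetic in $V$ and $A$.

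Let $p_0$ be the empty function, which is viable. Suppose $p_s$ is viable and $\dom p_s\subseteq[0,s)$. If adding $s$ to the domain, with value the pair of empty sequences, gives a viable function, \emph{accept} $s$ and call this function $q$. Otherwise let $q=p_s$. Let $(b_s,p_{s+1})$ be the pair with least code such that:
\begin{itemize}
  \item $b_s\in A$ and $b_s>s$,
  \item $p_{s+1}$ is viable and has the same domain as $q$,
  \item For each $n$ in this domain, $p_{s+1}(n)$ is an extension $(\sigma,\tau)$ of $q(n)$ with $|\sigma|>b_s$ and $\sigma(b_s)=1$.
\end{itemize}
Such a pair exists: take paths witnessing that $q$ is viable, pick an element above $s$ in the displayed intersection, and cut the paths off at a sufficiently great length.

Let $B=\{b_s\mid s\in\mathbb{N}\}$ and let $I$ be the set of accepted numbers. For $n\in I$, the nodes $p_s(n)$ with $s>n$ converge to a path $(C_n,f_n)$ through $K_n$, and $b_s\in C_n$ for all $s\geq n$. This proves (1).

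For (2), suppose $P(n,C)$ holds and $B\cap C$ is infinite, and take a path $(C,f)$ through $K_n$. The domain of $p_n$ is $I\cap[0,n)$, and every $b_s$ with $s\geq n$ lies in $A\cap\bigcap_{i\in\dom p_n}C_i$. This set therefore has infinite intersection with $C$. So the paths $(C_i,f_i)$ for $i\in\dom p_n$, together with $(C,f)$, witness that $n$ is accepted.
\end{proof}

\begin{lemma}\label{pioo}
If $M$ satisfies \Pioo{} then $(M,\U)$ satisfies $\Pioo+\exists\U$.
\end{lemma}
\begin{proof}
By taking complements, it suffices to prove comprehension for $\phi(n)=\exists\vec Y\psi(n,\vec Y,\vec X)$, where $\psi$ is an arithmetic formula of $\LU$. Let $P(n,C)$ be
\[\exists\vec Y\big(C\text{ decides }(\vec Y,\vec X)\wedge\psi^C(n,\vec Y,\vec X)\big),\]
a $\Sigma^1_1$ formula of $\Ltwo$. By Lemma \ref{subst}, every tuple $(\vec Y,\vec X)$ is decided by some $C\in\U$, and $\psi\leftrightarrow\psi^C$ for any such $C$. Hence
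\[\phi(n)\leftrightarrow\exists C\in\U\ P(n,C).\]

The infinite sets $B$ for which some $I$ satisfies (1) and (2) of Lemma \ref{analytic} form a definable dense class. Take such a $B$ in $\U$, with its $I$. If $n\in I$ then some $C$ with $P(n,C)$ almost contains $B$, and so belongs to $\U$. If $n\notin I$ then every $C$ with $P(n,C)$ has finite intersection with $B$, and so does not belong to $\U$. Therefore $I=\{n\mid\phi(n)\}$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be \ACA{}, \ATR{}, or \Pioo{}. Every countable model of $T$ expands, with no new numbers or sets, to a model of $T+\exists\U$. Consequently every sentence of $\Ltwo$ provable in $T+\exists\U$ is provable in $T$.
\end{theorem}
\begin{proof}
The first statement is Lemmata \ref{aca}, \ref{atr}, and \ref{pioo}. If $T$ does not prove a sentence $\chi$ of $\Ltwo$, the completeness theorem gives a countable model of $T+\neg\chi$. Its expansion satisfies $T+\exists\U+\neg\chi$.
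\end{proof}

\begin{remark}
It matters in Lemma \ref{analytic} that the witnesses are fixed along with $I$. The ordering in the proof of \cite[Lemma 3.15]{towsner} compares only the sets of forced instances, lexicographically, and such an ordering need not have an optimum. For example, let the $X_k$ be infinite and pairwise disjoint, and let $\phi(n)$ be $\exists k\geq n\,(X_k\in\U)$. The possible values of $\{n\mid\phi(n)\}$ are the finite initial segments of $\mathbb{N}$, and none of these is lexicographically greatest.
\end{remark}

\section{Ramsey Ultrafilters}
The ultrafilter we have built satisfies more than $\exists\U$.

\begin{definition}
We call $\U$ \emph{Ramsey} if, whenever $(S_n)$ is a partition of $\mathbb{N}$ into nonempty sets none of which is in $\U$, some member of $\U$ meets each $S_n$ in exactly one point.
\end{definition}

Towsner conjectured that this axiom is also conservative, and Montalb\'an and Shore \cite{ms} later established conservation for Ramsey ultrafilters. Here it takes only one more dense class.

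\begin{theorem}
Theorem \ref{main} remains true when ``$\U$ is Ramsey'' is added to $T+\exists\U$.
\end{theorem}
\begin{proof}
Let $\U$ be as in Definition \ref{generic}, and let $(S_n)$ be such a partition in $M$. Consider the infinite sets which either lie inside one piece or meet each piece at most once. This definable class is dense. Indeed, given an infinite $A$, either some $A\cap S_n$ is infinite, or $A$ meets infinitely many pieces and we may take its least element in each of them. So some $B\in\U$ belongs to the class. No piece is in $\U$, so $B$ meets each piece at most once. Adding to $B$ the least element of each piece it misses gives the required set.
\end{proof}

This also marks a limit of the method. A Ramsey ultrafilter contains a set meeting each interval $[2^n,2^{n+1})$ just once. So our construction does not give the variants in \cite[\S 4]{towsner} in which every member of $\U$ is required to be large, for instance to have positive upper Banach density.

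\end{document}
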